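# A short proof of distance-based phylogeny reconstruction from logarithmic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roch proved that, under any general time-reversible model, a phylogeny with discretized branch lengths below the Kesten–Stigum bound can be reconstructed in polynomial time from pairwise comparisons of sequences of length $O(\log n)$. For general trees, his proof relies on the Blindfolded Cherry Picking algorithm of Daskalakis, Mossel and Roch. We give a self-contained proof of the full theorem in four short lemmas, with explicit constants. Our algorithm is a dynamic program over overlapping subtrees, with one test and one pruning rule.

## 1. Introduction

### The theorem

Fix $0<\Delta\le f\le g<\ln\sqrt2$. Let $T$ be a rooted tree with leaf set $[n]$, $n\ge2$, in which every non-leaf vertex has two children. Every edge length is a multiple of $\Delta$ and lies in $[f,g]$. Write $d$ for the path metric of $T$, and $T_-$ for the leaf-labelled topology obtained by suppressing the root.

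Fix a rate matrix $Q$ on a finite set of at least two states. It has positive off-diagonal entries, is reversible with respect to a distribution $\pi$, and is normalized to have second eigenvalue $-1$. A *site* is a random assignment of states $\xi_v$ to the vertices of $T$: the root state has law $\pi$, and each edge of length $\tau$ independently applies the transition matrix $e^{\tau Q}$. This is the general time-reversible (GTR) model.

We observe $k$ independent sites at the leaves. Let $\widehat F^{xy}$ be the matrix of empirical joint frequencies of the states at leaves $x$ and $y$. As in [13], an algorithm is *distance-based* if it uses the data only through these matrices.

Choose $\nu$ with $Q\nu=-\nu$ and $\sum_\alpha\pi_\alpha\nu_\alpha^2=1$. Define the following constants, each at least $1$:
$$
\beta=\max_\alpha|\nu_\alpha|,\qquad K=\frac{\beta^2}{1-e^{-2f}},\qquad M=\frac1{2-e^{2g}},\qquad m=\lfloor g/\Delta\rfloor .
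$$

**Theorem.** *For all such $Q,\Delta,f,g$ there is a deterministic, polynomial-time, distance-based algorithm which, for every such $T$, outputs $T_-$ except with probability at most*
$$
8m^4n^7\exp\left(-\frac{k\Delta^2}{2^{13}K^2M^2}\right).
$$
*In particular, $k=\lceil 2^{16}K^2M^2\Delta^{-2}\ln n\rceil$ sites give failure probability at most $8m^4/n$.*

This is the main theorem of Roch [13, Theorem 3], including the $\Delta^{-2}$ dependence noted there.

### Previous work

Erdős, Steel, Székely and Warnow [3] showed that sequences of polynomial length suffice for distance-based reconstruction. For the symmetric two-state model, Steel conjectured that logarithmic length suffices when $g<\ln\sqrt2$. Mossel [9] proved this for balanced trees. Daskalakis, Mossel and Roch [2] proved it for general trees with discretized lengths. Their algorithm, Blindfolded Cherry Picking, grows a forest using quartet tests. It must detect and undo joins that later turn out to collide with other parts of the tree.

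Mihaescu, Hill and Rao [8], and then Brown and Truszkowski [1], gave faster algorithms that merge trees of a forest. These maintain disjointness of the trees, together with a restriction on long edges. The algorithms of [1, 2, 8, 9] reconstruct ancestral sequences nonlinearly under symmetric models, and are not distance-based. Neither is maximum likelihood, for which Roch and Sly [14] proved a logarithmic bound.

The simplest proof of the theorem above that I know of is Roch's. It establishes an exponential-moment recursion extending that of Peres and Roch [12], derives distance estimates and diameter tests, and treats balanced trees. It then sketches the general case by invoking the combinatorial analysis of [2]. The later work of Ganesh and Zhang [5] on insertions and deletions also refers to this route for general trees.

### What is new

The contribution is the algorithm and its proof.

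1. **Subtrees may overlap.** We never decide whether two subtrees are true siblings. We join them whenever the result has the right leaf distances, and we try every admissible position for the new root. A combinatorial pruning rule keeps the list of subtrees polynomial in size, and it never loses a true clade (Lemma 2). This removes quartet tests, diameter tests, edge-length estimation and collision handling. All tree shapes are treated at once.

2. **Concentration is independent of the algorithm.** Every linear form in the leaf variables is sub-Gaussian on the scale of its own standard deviation (Lemma 4). This replaces the exponential-moment recursion. The Kesten–Stigum condition then enters through a one-line variance bound (Lemma 3).

Several ideas are borrowed, though we prove all that we use of them. The weights are those of the linear ancestral estimators of [4, 10]. That correlations between such estimators can be computed from pairwise data is Roch's key observation [13]. Comparing four pairs of child subtrees, and using discretization to justify the union bound, come from [2]. Martingale methods for tree-indexed chains appear in [7], and the Gaussian integration in Lemma 4 is a standard device also used in [12].

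We quote just two textbook facts.

* **Hoeffding's lemma** [6]. A centered random variable $Z$ with values in an interval of length $2\beta$ satisfies $\mathbb E e^{\lambda Z}\le e^{\lambda^2\beta^2/2}$ for all real $\lambda$.
* **Uniqueness of tree metrics** [15, §7.1]. A leaf-labelled tree with positive edge lengths and no vertices of degree two is determined by the distances between its leaves.

## 2. The algorithm

**Covariances.** Put $\sigma_v=\nu_{\xi_v}$. Each $\xi_v$ has law $\pi$, and $\pi\nu=-\pi Q\nu=0$, so $\sigma_v$ has mean $0$ and variance $1$. If $x$ is below $z$, then $\mathbb E[\sigma_x\mid\xi_z]=e^{-d(z,x)}\sigma_z$. Conditioning on the state at the last common ancestor of leaves $x,y$ gives
$$
\Sigma_{xy}:=\mathbb E[\sigma_x\sigma_y]=e^{-d(x,y)}. \tag{1}
$$
The algorithm reads only the empirical version of this matrix,
$$
\widehat\Sigma_{xy}=\frac1k\sum_{l=1}^k\sigma_x^{(l)}\sigma_y^{(l)}=\nu^\top\widehat F^{xy}\nu ,
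$$
so it is distance-based.

**Candidates.** A *candidate* is a rooted binary tree with ordered children, whose leaves are distinct elements of $[n]$ and whose edge lengths lie in $\Lambda=\{\Delta,2\Delta,\dots,m\Delta\}$. For a candidate $A$, we write $x\in A$ when $x$ is a leaf of $A$. Let $d_A$ be the path metric of $A$, and $h_A(x)$ the distance from its root to $x$.

Suppose $A,B$ have disjoint leaf sets and $s,t\in\Lambda$. The *join* $J=[A,s;B,t]$ has a new root, attached to the roots of $A$ and $B$ by edges of lengths $s$ and $t$. Its *halves* $J^1,J^2$ are the leaf sets of $A$ and $B$. Every candidate is a join or a single leaf. Both halves of a single leaf $x$ are defined to be $\{x\}$.

**Weights.** Each candidate $A$ carries vectors $w_A^1,w_A^2\in\mathbb R^n$ and their average $w_A=\frac12(w_A^1+w_A^2)$. For a single leaf $x$, both vectors are the unit vector at $x$. For $J=[A,s;B,t]$, put
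$$
w_J^1=e^sw_A,\qquad w_J^2=e^tw_B .
$$
By induction,
$$
w_A^i(x)=p_A^i(x)\,e^{h_A(x)},\quad\text{where $p_A^i$ is a probability vector supported on }A^i. \tag{2}
$$

**The test.** The join $[A,s;B,t]$ *passes* if the four numbers
$$
\widehat R_{ij}=e^{s+t}\,(w_A^i)^\top\widehat\Sigma\,w_B^j,\qquad i,j\in\{1,2\},
$$
all lie within $\Delta/2$ of $1$.

**Signatures.** The *signature* of $A$ is the triple $(x,y,h_A(x))$, where $x=\min A^1$ and $y=\min A^2$.

> **Algorithm.** Start with the list of the $n$ single leaves. Repeat the following round $n$ times.
>
> 1. **Join.** Test every join of two members of the current list. Then add those that pass.
> 2. **Prune.** For each signature that occurs, keep just one candidate, one with the most leaves.
>
> Output the unrooted topology of a member with $n$ leaves, or a fixed tree if there is none.

All ties are broken lexicographically, without reference to the data.

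There are at most $mn^3$ signatures, so each round starts with at most $mn^3$ candidates. Whatever the data, the total number of tests is therefore at most
$$
n\cdot(mn^3)^2\cdot m^2=m^4n^7. \tag{3}
$$
Each takes $O(n^2)$ arithmetic operations, so the running time is polynomial.

## 3. The algorithm without noise

Regard the edges of $T$ as line segments, so that $d$ is defined between any two points of $T$. Call a candidate $A$ *correct* if there is a point $a$ of $T$, its *anchor*, such that
$$
d_A(x,y)=d(x,y)\quad\text{and}\quad h_A(x)=d(a,x)\qquad\text{for all }x,y\in A .
$$
A single leaf is correct and is its own anchor. In general the anchor need not be a vertex, and the rooting of $A$ need not agree with that of $T$. We use one observation.

> $(\ast)$ If $A$ is correct and has at least two leaves, then $A^1$ lies in one component of $T\setminus\{a\}$ and $A^2$ lies in another.

Indeed, for $x,y\in A$, the point $a$ is on the path from $x$ to $y$ exactly when $d(x,y)=d(x,a)+d(a,y)$. By correctness this says $d_A(x,y)=h_A(x)+h_A(y)$, which holds exactly when $x$ and $y$ are in different halves.

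Let $R_{ij}$ be defined like $\widehat R_{ij}$, with $\Sigma$ in place of $\widehat\Sigma$.

**Lemma 1 (the test).** *Let $J=[A,s;B,t]$ be a join of correct candidates. If $J$ is correct, then all four $R_{ij}$ equal $1$. Otherwise $|R_{ij}-1|>4\Delta/5$ for some $i,j$.*

*Proof.* Let $a,b$ be the anchors of $A,B$, and put $\ell=s+t$. For $x\in A$ and $y\in B$, the error
$$
D(x,y)=d_J(x,y)-d(x,y)=d(x,a)+\ell+d(b,y)-d(x,y)
$$
is a multiple of $\Delta$. By (1) and (2),
$$
R_{ij}=\sum_{x\in A^i,\ y\in B^j}p_A^i(x)\,p_B^j(y)\,e^{D(x,y)} .
$$
If $J$ is correct, then $D\equiv0$, which gives the first claim.

If $D$ is positive throughout a block $A^i\times B^j$, or negative throughout it, then
$$
|R_{ij}-1|\ge1-e^{-\Delta}\ge\Delta-\Delta^2/2>4\Delta/5,
$$
since $\Delta<\ln\sqrt2<2/5$. So it suffices to show that either there is such a block or $J$ is correct.

If $\ell>d(a,b)$, then $D>0$ everywhere by the triangle inequality. Assume therefore that $\ell\le d(a,b)$. In particular $a\ne b$.

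Call a half of $A$ *inward* if it lies in the component of $T\setminus\{a\}$ containing $b$. Define inward halves of $B$ symmetrically. By $(\ast)$, each of $A$ and $B$ has at most one inward half; a single leaf has none. If neither $A^i$ nor $B^j$ is inward, then every path from $A^i$ to $B^j$ passes through $a$ and then $b$, so
$$
D=\ell-d(a,b)\quad\text{on }A^i\times B^j. \tag{4}
$$
Three cases remain.

* *$\ell<d(a,b)$.* Then (4) gives a negative block.
* *$\ell=d(a,b)$ and some half, say $A^i$, is inward.* For $x\in A^i$ we have $d(x,b)<d(x,a)+\ell$. Since $d(x,y)\le d(x,b)+d(b,y)$, it follows that $D>0$ on $A^i\times B^1$.
* *$\ell=d(a,b)$ and no half is inward.* Then $D\equiv0$ by (4). Let $c$ be the point between $a$ and $b$ at distance $s$ from $a$. Every path from a leaf of $A$ to a leaf of $B$ visits $a,c,b$ in this order. Hence $J$ is correct, with anchor $c$. ∎

Define the *ideal run* to be the algorithm with its test replaced by the question "is this join correct?". The ideal run depends only on $T$, and all candidates on its lists are correct.

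**Lemma 2 (the pruning rule).** *The ideal run outputs $T_-$.*

*Proof.* For a vertex $v$ of $T$, let $L_v$ be the set of leaves below $v$, with $L_v=\{v\}$ if $v$ is a leaf. Say that a correct candidate *represents* $v$ if it has leaf set $L_v$ and anchor $v$.

We first show that a represented vertex stays represented after pruning. Let $A$ represent $v$ and have signature $(x,y,h)$. Let $C$ be the surviving candidate with this signature. If $x=y$, then $A$ and $C$ are the same single leaf. Otherwise, by $(\ast)$, the anchors of $A$ and $C$ both lie on the path from $x$ to $y$, at distance $h$ from $x$. So $C$ has anchor $v$. By $(\ast)$ again, every leaf of $C$ lies in the same component of $T\setminus\{v\}$ as $x$ or $y$, and hence belongs to $L_v$. But $C$ has at least as many leaves as $A$, so its leaf set is all of $L_v$. Thus $C$ represents $v$.

Initially all leaves are represented. Suppose the children of $v$ are represented by $A$ and $B$, and the edges from $v$ to them have lengths $s$ and $t$. Then $[A,s;B,t]$ represents $v$, and it is added in the next round. By induction, after $r$ rounds every vertex of height at most $r$, counted in edges, is represented.

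So the final list represents the root and has a member with $n$ leaves. Any such member is correct, so it has the same leaf distances as $T$. By uniqueness of tree metrics, its unrooted topology is $T_-$. ∎

## 4. The noise

For $u\in\mathbb R^n$, write $\|u\|^2=u^\top\Sigma u$. This is the variance of $X_u=\sum_{x\in[n]}u(x)\sigma_x$.

**Lemma 3 (variance).** *If $d_J=d$ on the leaves of a candidate $J$, then $\|w_J\|^2\le M$ and $\|w_J^1\|^2,\|w_J^2\|^2\le2M$.*

*Proof.* For a single leaf all three quantities equal $1$. If $J=[A,s;B,t]$, then $A$ and $B$ inherit the hypothesis. By induction, $\|w_J^i\|^2\le e^{2g}M\le2M$.

For $x\in J^1$ and $y\in J^2$ we have $d(x,y)=h_J(x)+h_J(y)$. So (1) and (2) give $(w_J^1)^\top\Sigma\,w_J^2=1$, and
$$
\|w_J\|^2=\tfrac14\left(\|w_J^1\|^2+\|w_J^2\|^2+2\right)\le\tfrac12\left(e^{2g}M+1\right)=M. \qquad ∎
$$

**Lemma 4 (concentration).** *For fixed $u,u'\in\mathbb R^n$ and $0<\varepsilon\le1$,*
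$$
\mathbb P\left(\left|u^\top(\widehat\Sigma-\Sigma)u'\right|>\varepsilon\|u\|\,\|u'\|\right)\le2\exp\left(-\frac{k\varepsilon^2}{32K^2}\right).
$$

*Proof.* **Linear forms.** Order the vertices of $T$ so that parents precede children. Put $\eta_v=\sigma_v$ at the root, and $\eta_v=\sigma_v-e^{-d(z,v)}\sigma_z$ if $v$ has parent $z$. Given the states of all earlier vertices, $\eta_v$ is centered and lies in an interval of length $2\beta$. In particular the $\eta_v$ are orthogonal. The second moment $\mathbb E\eta_v^2$ is $1$ at the root and $1-e^{-2d(z,v)}$ elsewhere, so it is at least $1-e^{-2f}$.

Each $\sigma_x$ is a fixed linear combination of the $\eta_v$. Hence $X_u=\sum_v\gamma_v\eta_v$ with deterministic coefficients, and orthogonality gives $\|u\|^2\ge(1-e^{-2f})\sum_v\gamma_v^2$. Applying Hoeffding's lemma conditionally, one vertex at a time, we get
$$
\mathbb E e^{\lambda X_u}\le\exp\Big(\tfrac12\lambda^2\beta^2\sum_v\gamma_v^2\Big)\le\exp\left(\tfrac12K\lambda^2\|u\|^2\right)\qquad(\lambda\in\mathbb R). \tag{5}
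$$

**Products.** The rest is the standard Bernstein argument. The claim is trivial if a norm vanishes, so rescale to $\|u\|=\|u'\|=1$. With $G$ an independent standard Gaussian, (5) gives
$$
\mathbb E e^{X_u^2/(4K)}=\mathbb E e^{GX_u/\sqrt{2K}}\le\mathbb E e^{G^2/4}=\sqrt2,
$$
and likewise for $u'$. Put $W=X_uX_{u'}/(4K)$. Since $|W|\le(X_u^2+X_{u'}^2)/(8K)$, convexity gives $\mathbb E e^{|W|}\le\sqrt2<3/2$.

For $|\lambda|\le1$, the exponential series gives $e^{\lambda W}\le1+\lambda W+\lambda^2(e^{|W|}-1)$. Therefore
$$
\mathbb E e^{\lambda W}\le\exp\left(\lambda\,\mathbb EW+\lambda^2/2\right).
$$
By Markov's inequality, for $0<\lambda\le1$ the mean of $k$ independent copies of $W$ differs from $\mathbb EW$ by more than $\lambda$ with probability at most $2e^{-k\lambda^2/2}$. This mean is $u^\top\widehat\Sigma u'/(4K)$, and $\mathbb EW=u^\top\Sigma u'/(4K)$. Take $\lambda=\varepsilon/(4K)$. ∎

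## 5. Proof of the theorem

Consider all joins $[A,s;B,t]$ examined in the ideal run, whether accepted or not. They form a non-random family, of size at most $m^4n^7$ by (3). In each of them $A$ and $B$ are correct. Since $e^{s+t}\le e^{2g}<2$, Lemma 3 gives
$$
e^{s+t}\,\|w_A^i\|\,\|w_B^j\|\le4M .
$$
Apply Lemma 4 with $\varepsilon=\Delta/(16M)$ to the four pairs $(w_A^i,w_B^j)$ of each such join. By the union bound, except with probability
$$
8m^4n^7\exp\left(-\frac{k\Delta^2}{2^{13}K^2M^2}\right),
$$
we have $|\widehat R_{ij}-R_{ij}|\le\Delta/4$ for all of them.

Assume this event holds. By Lemma 1, a correct join in the family has $|\widehat R_{ij}-1|\le\Delta/4$ for all $i,j$, so it passes. An incorrect one has $|\widehat R_{ij}-1|>4\Delta/5-\Delta/4>\Delta/2$ for some $i,j$, so it fails.

Consequently, if the actual and ideal runs begin a round with the same list, they examine the same joins, make the same decisions, and end the round with the same list. They start with the same list, so they agree throughout. By Lemma 2, the output is $T_-$. ∎

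## 6. Remarks

**Precision.** Exact real arithmetic is not needed. Section 5 tolerates an additional error of $\Delta/20$ in each $\widehat R_{ij}$. All weights lie in $[0,2]$ because $e^g<2$, and $|\widehat\Sigma_{xy}|\le\beta^2$. So $O(\log n)$ bits of precision suffice.

**Other models.** The substitution model enters only through (1) and (5). The same proof therefore applies, with $K=1$, to samples of a centered Gaussian vector with covariance $e^{-d(x,y)}$.

**Limits.** The algorithm is designed for a short proof. For fixed parameters it uses $O(n^9+kn^2)$ arithmetic operations, more than the algorithms of [1, 8] need for symmetric models. Like [13], we assume discretized lengths. Without that assumption, Mossel, Roch and Sly [11] obtain $k=O(\log^2n)$ for balanced trees.
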